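\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\ad}{{\rm an,d}}
\newcommand{\aD}{{\rm an,D}}
\newcommand{\qu}{{\rm qu}}
\DeclareMathOperator{\atanh}{atanh}

\begin{document}

\title[Annealed Ising model: a short proof]{Annealed Ising model on configuration models:\\ a short proof}
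\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Can, Giardin\`a, Giberti and van der Hofstad computed the annealed pressure of the ferromagnetic Ising model on the configuration model. They showed that the annealed critical value equals the quenched one for deterministic degrees, and lies below it for i.i.d.\ degrees. We give a short, self-contained proof of these results. Wick's formula turns the annealed partition function into a one-dimensional integral of a product over the vertices, which gives both pressures. The critical value then follows from the factorization of $x^k+y^k$ and the inequality $\log x\le x-1$. For deterministic degrees, no assumption on the maximal degree or on the second moment is needed.

\medskip
\noindent{\em Keywords}: Ising model, configuration model, annealed pressure, critical value, Wick's formula.

\section{Motivation and results}
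\label{sec-results}

The Ising model on a random graph can be averaged in two ways. The \emph{quenched} pressure is the growth rate of the partition function of a typical graph. On locally tree-like graphs it is determined by the limiting tree, see Dembo and Montanari \cite{DM} and Dommers, Giardin\`a and van der Hofstad \cite{DGH10,DGH14}. The \emph{annealed} pressure is the growth rate of the expected partition function. Rare graphs may dominate this expectation, so the two phase transitions need not occur at the same temperature.

The annealed problem was solved for generalized random graphs in \cite{GGHP}, and for random regular graphs by Can \cite{Can}. Configuration models with general degrees were treated by Can, Giardin\`a, Giberti and van der Hofstad \cite{CGGH}. Their proof starts from Can's asymptotics for random matchings and analyzes a variational problem with one variable for each degree. For i.i.d.\ degrees it adds a large deviation analysis of the degree distribution. To our knowledge, it is the only proof for general degrees.

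In this paper we prove the four theorems of \cite{CGGH} by a shorter route, which has three steps:
\begin{itemize}
\item[$\rhd$] Up to constants that do not depend on the degree sequence, the annealed partition function is an explicit integral over one real variable $h$, with one positive factor for each vertex (Proposition \ref{prop-int}). So the pressure is a maximum over $h$.
\item[$\rhd$] The spontaneous magnetization vanishes precisely when $h=0$ is the only maximizer. One elementary inequality, linear in the degree distribution, shows that this is the case up to the quenched critical value (Lemma \ref{lem-key}).
\item[$\rhd$] For i.i.d.\ degrees, the factors are independent and are averaged one by one.
\end{itemize}
Gaussian integrals have long been used for spins on random graphs, and a one-variable formula is known in the regular case. We describe this work in Section \ref{sec-disc}.

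\subsection{Configuration model}
Let $[n]=\{1,\dots,n\}$, let $d_1,\dots,d_n$ be positive integers, and put $\ell_n=\sum_{i\in[n]}d_i$. Give $d_i$ half-edges to vertex $i$. If $\ell_n$ is odd, give one more to vertex $n$. The \emph{configuration model} is the multigraph obtained from a uniform perfect matching of the half-edges. Its edge multiset $E_n$ includes loops and parallel edges.

\subsection{Ising model}
For $\beta\ge0$ and $B\in\R$, the partition function and the annealed pressure are
\begin{align}
Z_n(\beta,B)&=\sum_{\sigma\in\{-1,1\}^n}\exp\Big\{\beta\sum_{(i,j)\in E_n}\sigma_i\sigma_j+B\sum_{i\in[n]}\sigma_i\Big\},\\
\psi_n(\beta,B)&=\frac1n\log\E[Z_n(\beta,B)].
\end{align}
When $\psi_n$ has a finite limit $\varphi$, this limit is convex in $B$. The \emph{spontaneous magnetization} and the \emph{critical value} are then
\begin{equation}
\label{M-def}
M(\beta)=\lim_{B\searrow0}\frac{\varphi(\beta,B)-\varphi(\beta,0)}{B},
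\qquad
\beta_c=\inf\{\beta>0\colon M(\beta)>0\}.
\end{equation}
As in \cite{CGGH}, the superscript ``$\ad$'' refers to deterministic degrees. The superscript ``$\aD$'' refers to i.i.d.\ degrees, in which case $\E$ also averages over the degrees.

For $\beta>0$, our formulas involve the \emph{vertex weight}
\begin{equation}
\label{V-def}
V_k(h,B)=2\cosh(B+kh)\,\e^{-kL(h)},
\qquad
L(h)=\frac12\log\Big(\frac{\cosh^2h}{\cosh\beta}+\frac{\sinh^2h}{\sinh\beta}\Big).
\end{equation}

\subsection{Results for deterministic degrees}
Let $D_n=d_U$, where $U$ is uniform on $[n]$.

\begin{cond}[Regularity of the degrees]
\label{cond}
As $n\to\infty$, $D_n$ converges in distribution to a random variable $D$, and $\E[D_n]\to\E[D]<\infty$.
\end{cond}

This is \cite[Condition 1.1(a)--(b)]{CGGH}. Parts (c) and (d) of that condition, namely convergence of $\E[D_n^2]$ and $\max_i d_i=o(n/\log n)$, will not be needed.

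To state the pressure in the form found in \cite{CGGH}, write $\bp=(p_k)_{k\ge1}$ for the law of $D$, let $I(s)=-s\log s-(1-s)\log(1-s)$, and put
\begin{align}
f_\beta(u)&=\frac{\e^{-2\beta}(1-2u)+\sqrt{1+(\e^{-4\beta}-1)(1-2u)^2}}{2(1-u)},\\
F_\beta(t)&=\int_0^{\min\{t,1-t\}}\log f_\beta(u)\,du,\\
G(\bs)&=\sum_{k\ge1}p_k\big[I(s_k)+B(2s_k-1)\big]+\E[D]\,F_\beta\Big(\frac{\sum_{k\ge1}kp_ks_k}{\E[D]}\Big).
\end{align}

\begin{theorem}[Annealed pressure: deterministic degrees]
\label{thm-press-d}
Assume Condition \ref{cond}. For all $\beta\ge0$ and $B\in\R$, the pressure $\psi_n^{\ad}(\beta,B)$ converges to
\begin{equation}
\label{press-G}
\varphi^{\ad}(\beta,B)=\frac{\beta\E[D]}2+\sup_{\bs\in(0,1)^{\N}}G(\bs).
\end{equation}
For $\beta>0$, the limit also equals
\begin{equation}
\label{press-h}
\max_{|h|\le\beta}\Phi(h,B),\qquad\text{where}\qquad\Phi(h,B)=\E[\log V_D(h,B)].
\end{equation}
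\end{theorem}

Let $\nu=\E[D(D-1)]/\E[D]\in[0,\infty]$. The quenched critical value is known to be $\beta_c^{\qu}=\atanh(1/\nu)$, read as $\infty$ when $\nu\le1$ and as $0$ when $\nu=\infty$ \cite{DM,DGH10,DGH14}. This fact serves only to name the value $\atanh(1/\nu)$ and plays no role in the proofs.

\begin{theorem}[Critical value: deterministic degrees]
\label{thm-crit-d}
Assume Condition \ref{cond} and let $\beta>0$. Then $M^{\ad}(\beta)=0$ if $\nu\tanh\beta\le1$, and $M^{\ad}(\beta)>0$ otherwise. In particular,
\begin{equation}
\beta_c^{\ad}=\atanh(1/\nu)=\beta_c^{\qu}.
\end{equation}
\end{theorem}

These two theorems contain \cite[Theorems 1.2 and 1.3]{CGGH}.

\subsection{Results for i.i.d.\ degrees}
Now let the degrees be independent copies $D_1,\dots,D_n$ of a positive integer-valued variable $D$ with law $\bp$. The largest of the $2^n$ terms of $Z_n$ is $\exp\{\beta\lceil\ell_n/2\rceil+n|B|\}$. Hence, for every $n\ge1$,
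\begin{equation}
\label{finite}
\E[Z_n(\beta,B)]<\infty\quad\Longleftrightarrow\quad\E[\e^{\beta D/2}]<\infty,
\end{equation}
as observed in \cite[Proposition 1.4]{CGGH}. For a law $\bq$ on $\N=\{1,2,\dots\}$ with finite mean, we write $\varphi^{\ad}(\beta,B;\bq)$, $\Phi(h,B;\bq)$ and $\nu(\bq)$ for the quantities above with $\bq$ in place of $\bp$. We also write $H(\bq\mid\bp)=\sum_kq_k\log(q_k/p_k)$.

\begin{theorem}[Annealed pressure: i.i.d.\ degrees]
\label{thm-press-D}
Let $\beta\ge0$ satisfy $\E[\e^{\beta D/2}]<\infty$, and let $B\in\R$. Then $\psi_n^{\aD}(\beta,B)$ converges to
\begin{equation}
\label{press-q}
\varphi^{\aD}(\beta,B)=\sup_{\bq}\big[\varphi^{\ad}(\beta,B;\bq)-H(\bq\mid\bp)\big],
\end{equation}
where $\bq$ ranges over the laws on $\N$ with finite mean. For $\beta>0$, the limit also equals
\begin{equation}
\label{press-h-D}
\max_{|h|\le\beta}\Psi(h,B),\qquad\text{where}\qquad\Psi(h,B)=\log\E[V_D(h,B)].
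\end{equation}
Moreover, $\varphi^{\aD}(\beta,B)>\varphi^{\ad}(\beta,B;\bp)$ if $\beta>0$ and $D$ is not constant.
\end{theorem}

In the two excluded cases the pressures are plainly equal.

The magnetization is undefined where the pressure is infinite. We therefore let $\beta_c^{\aD}$ be the infimum of those $\beta>0$ for which $M^{\aD}(\beta)>0$ or the pressure is infinite. This convention affects the next theorem only if the pressure is infinite for every $\beta>\bar\beta_c$. Define the tilted law $\bq(\beta)$ by
\begin{equation}
q_k(\beta)=\frac{p_k\cosh(\beta)^{k/2}}{\E[\cosh(\beta)^{D/2}]}.
\end{equation}

\begin{theorem}[Critical value: i.i.d.\ degrees]
\label{thm-crit-D}
Let $\bar\beta_c\in(0,\infty)$ be a solution of
\begin{equation}
\label{bar-beta}
\nu(\bq(\beta))\tanh\beta=1.
\end{equation}
Then it is the only solution, and $\beta_c^{\aD}\le\bar\beta_c$. If $D$ is not constant, then $\bar\beta_c<\atanh(1/\nu)$, so that $\beta_c^{\aD}<\beta_c^{\qu}$.
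\end{theorem}

These two theorems give \cite[Theorems 1.5 and 1.6]{CGGH}. In the degenerate cases $\bar\beta_c=0$ (that is, $\nu=\infty$) and $\bar\beta_c=\infty$, the bound $\beta_c^{\aD}\le\bar\beta_c$ is trivial.

\subsection{Discussion}
\label{sec-disc}
We compare the argument with earlier work.

\medskip
\paragraph{\bf What has been removed.}
For deterministic degrees, \cite{CGGH} uses the matching asymptotics of \cite{Can}, a count of degree profiles, and an optimization over $[0,1]^{\N}$. The critical value is then located by an implicit function argument on one side, and by a Hessian computation and a concentration estimate on the other. For i.i.d.\ degrees, it also uses Varadhan's lemma, three lemmas on truncation, and Lagrange multipliers on a space of measures. None of these steps occurs below, and no result of \cite{Can,CGGH} is used. Beyond calculus and basic integration theory, we need only Wick's formula. The functions $F_\beta$, $G$ and $H$ appear only when we check that our formulas agree with those of \cite{CGGH}.

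\medskip
\paragraph{\bf Gaussian representations.}
The idea of writing an average over graphs as a Gaussian integral is not ours. For spin systems it appears in Whittle \cite{Whittle}, in Bachas, de Calan and Petropoulos \cite{BCP}, and in the literature on ``thin graphs'' \cite{BJK}. See \cite{Sod,SS} for ensembles with fluctuating degrees. The closest rigorous work is by Borinsky, Ren and Wiesmann \cite{BRW}. Building on \cite{BMW}, they express the annealed Ising pressure of the random \emph{regular} graph as the maximum of a trigonometric polynomial, and find the critical value from its stationary points. Such a formula also occurs in Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}. For constant $D$, \eqref{press-h} is this formula in another coordinate. The mean-field equation in our coordinate appears in \cite{CGGH2}, where it is deduced from \cite{CGGH}.

The exact Gaussian integrand changes sign. What Proposition \ref{prop-int} adds is that the signs can be dropped at the cost of a constant factor, uniformly over all degree sequences. This lets us treat unbounded and random degrees, and it makes a saddle point analysis unnecessary.

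\medskip
\paragraph{\bf The key inequality.}
Lemma \ref{lem-key} is a linearized form of $\cosh(kh)\le(1+k\sinh^2h)^{k/2}$, which is Bonami's two-point inequality \cite{Bonami} for an integer exponent $k$. We prove the lemma directly.

\medskip
\paragraph{\bf The bound for i.i.d.\ degrees can be strict.}
It is conjectured in \cite[Remark 1.7]{CGGH} that $\beta_c^{\aD}=\bar\beta_c$. Formula \eqref{press-h-D} shows that this fails for some bounded degree distributions, see Example \ref{ex}.

\medskip
\paragraph{\bf Organization of the paper.}
Section \ref{sec-d} contains the proofs of Theorems \ref{thm-press-d} and \ref{thm-crit-d}. Section \ref{sec-D} contains those of Theorems \ref{thm-press-D} and \ref{thm-crit-D}.

\section{Deterministic degrees: Proof of Theorems \ref{thm-press-d} and \ref{thm-crit-d}}
\label{sec-d}

We shall use the elementary identity
\begin{equation}
\label{entropy}
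\max_{s\in(0,1)}\big[I(s)+(2s-1)x\big]=\log(2\cosh x),
\end{equation}
where the maximum is attained at $2s-1=\tanh x$. When $\beta=0$, we have $Z_n=(2\cosh B)^n$ and $F_0\equiv0$, so \eqref{entropy} gives \eqref{press-G}. In the rest of this section, $\beta>0$.

\subsection{Partition function for deterministic degrees: Proof of Theorem \ref{thm-press-d}}
We write $x\asymp y$ when $x/y$ lies between two positive constants that depend only on $\beta$ and $B$. The letters $c$ and $C$ denote such constants. With $\kappa=1+\coth\beta>2$, definition \eqref{V-def} can be rewritten as
\begin{equation}
\label{L-forms}
\e^{2L(h)}=\frac{\e^{\beta}\cosh2h-\e^{-\beta}}{\sinh2\beta}=\frac{1+\kappa\sinh^2h}{\cosh\beta}.
\end{equation}
Thus $|h|-L(h)$ is bounded on $\R$. It is at most $\beta/2$, since Cauchy--Schwarz and \eqref{V-def} give $(\cosh h+|\sinh h|)^2\le(\cosh\beta+\sinh\beta)\e^{2L(h)}$. As $V_k(h,B)\asymp\e^{k(|h|-L(h))}$, we have, for all $k\ge1$ and $h\in\R$,
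\begin{equation}
\label{V-bounds}
|\log V_k|\le Ck,\qquad V_{k+1}\asymp V_k,\qquad V_k\le2\e^{|B|+\beta k/2}.
\end{equation}
Also, $\mu(dh)=\e^{-2L(h)}dh$ is a finite measure on $\R$.

\begin{proposition}[Integral representation]
\label{prop-int}
For all $n\ge1$ and all degrees $d_1,\dots,d_n\ge1$,
\begin{equation}
\label{int}
\E[Z_n(\beta,B)]\asymp\sqrt{\ell_n}\int_\R\prod_{i\in[n]}V_{d_i}(h,B)\,\mu(dh).
\end{equation}
\end{proposition}

\begin{proof}
Since $V_{k+1}\asymp V_k$, we may assume that $\ell=\ell_n$ is even. Give spin $+1$ to $a$ half-edges and spin $-1$ to the other $b=\ell-a$. Let a matched pair with spins $\tau,\tau'$ have weight $\e^{\beta\tau\tau'}$, and let $W(a,b)$ be the expected product of the weights in a uniform matching.

Wick's formula \cite[Theorem 1.28]{Janson} states that, for centered jointly Gaussian $\xi_1,\dots,\xi_\ell$, the moment $\E[\xi_1\cdots\xi_\ell]$ is the sum of $\prod_{\{u,v\}\in\pi}\E[\xi_u\xi_v]$ over the $(\ell-1)!!$ perfect matchings $\pi$ of $[\ell]$. Take $(X,Y)$ centered Gaussian with $\E[X^2]=\E[Y^2]=\e^\beta$ and $\E[XY]=\e^{-\beta}$. Then
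\begin{equation}
\label{wick}
(\ell-1)!!\,W(a,b)=\E[X^aY^b].
\end{equation}

We claim that $\E[X^aY^b]\asymp\E[|X^aY^b|]$. If $a$ and $b$ are even, the two are equal. Otherwise both are odd. Flipping the spin of one half-edge changes one weight, so $W(a,b)\ge\e^{-2\beta}W(a\pm1,b\mp1)$. Averaging these two bounds proves the claim:
\begin{equation}
\E[X^aY^b]\ge\e^{-2\beta}\,\E\Big[X^{a-1}Y^{b-1}\,\frac{X^2+Y^2}2\Big]\ge\e^{-2\beta}\,\E[|X^aY^b|].
\end{equation}

The density of $(X,Y)$ is proportional to
\[
\exp\Big\{-\frac{\e^\beta(x^2+y^2)-2\e^{-\beta}xy}{4\sinh2\beta}\Big\},
\]
which does not decrease when $(x,y)$ is replaced by $(|x|,|y|)$. So the quadrant $x,y>0$ contributes at least a quarter of $\E[|X^aY^b|]$. On this quadrant, substitute $x=r\e^h$ and $y=r\e^{-h}$, with Jacobian $2r$. By \eqref{L-forms},
\begin{align}
\E[X^aY^b]&\asymp\int_\R\e^{(a-b)h}\int_0^\infty r^{\ell+1}\exp\big\{-\tfrac12r^2\e^{2L(h)}\big\}\,dr\,dh\notag\\
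&=\ell!!\int_\R\e^{(a-b)h-\ell L(h)}\,\mu(dh).
\end{align}
When each half-edge carries the spin of its vertex, $a-b=\sum_id_i\sigma_i$. Since $\ell!!/(\ell-1)!!\asymp\sqrt\ell$ by Wallis' formula, \eqref{wick} gives
\[
\E[Z_n(\beta,B)]\asymp\sqrt\ell\int_\R\sum_{\sigma\in\{-1,1\}^n}\prod_{i\in[n]}\e^{\sigma_i(B+d_ih)-d_iL(h)}\,\mu(dh).
\]
The sum over $\sigma$ factorizes, and we obtain \eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-press-d}]
{\bf Step 1: Convergence to \eqref{press-h}.}
The measure $\mu$ is finite and has full support, and $L^n(\mu)$-norms converge to the $L^\infty(\mu)$-norm. So every bounded continuous $g\colon\R\to\R$ satisfies
\begin{equation}
\label{laplace}
\lim_{n\to\infty}\frac1n\log\int_\R\e^{ng}\,d\mu=\sup_\R g.
\end{equation}
The integrand in \eqref{int} is $\exp\{n\E[\log V_{D_n}(h,B)]\}$. By \eqref{V-bounds}, the function $\Phi(\cdot,B)$ is bounded and continuous, and
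\[
\sup_{h\in\R}\big|\E[\log V_{D_n}(h,B)]-\Phi(h,B)\big|\le C\sum_{k\ge1}k\,|\pp(D_n=k)-p_k|.
\]
The right-hand side tends to $0$ by Condition \ref{cond} and Scheff\'e's lemma. Since $\ell_n=O(n)$, \eqref{int} and \eqref{laplace} show that $\psi_n^{\ad}(\beta,B)\to\sup_{h\in\R}\Phi(h,B)$.

By \eqref{L-forms}, $L'(h)=\sinh2h/(\cosh2h-\e^{-2\beta})$. This is at least $1$ for $h\ge\beta$ and at most $-1$ for $h\le-\beta$. Hence every $V_k(\cdot,B)$ decreases on $[\beta,\infty)$ and increases on $(-\infty,-\beta]$, and the supremum is attained in $[-\beta,\beta]$.

\smallskip
\noindent{\bf Step 2: Agreement with \eqref{press-G}.}
We claim that
\begin{equation}
\label{legendre}
A(t):=\sup_{h\in\R}\big[(2t-1)h-L(h)\big]=\frac\beta2+F_\beta(t),\qquad t\in[0,1].
\end{equation}
Both sides are invariant under $t\mapsto1-t$, so let $t\le\frac12$. With $y=\e^{2h}$,
\[
2t-1-L'(h)=-2\,\frac{(1-t)y^2-\e^{-2\beta}(1-2t)y-t}{y^2-2\e^{-2\beta}y+1}.
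\]
The denominator is positive. On $y>0$, the quadratic in the numerator changes sign once, from negative to positive, at $y=f_\beta(t)$. So the maximizer is $h(t)=\frac12\log f_\beta(t)$, and $A'(t)=2h(t)=\log f_\beta(t)$. Finally, $h(0)=-\beta$ and $L(\pm\beta)=\beta/2$, so $A(0)=\beta/2$. This proves \eqref{legendre}.

Taking $t=\sum_kkp_ks_k/\E[D]$ in \eqref{legendre} gives
\[
\frac{\beta\E[D]}2+G(\bs)=\sup_{h\in\R}\sum_{k\ge1}p_k\big[I(s_k)+(2s_k-1)(B+kh)-kL(h)\big].
\]
Now take the supremum over $\bs$, exchange the two suprema, and apply \eqref{entropy} to each term. The result is $\sup_h\Phi(h,B)$.
\end{proof}

\begin{remark}[The mean-field equation]
A maximizer $h$ is stationary, so
\[
L'(h)=\E[D\tanh(B+hD)]/\E[D].
\]
With $w=\e^{-2h}$, this is the consistency equation of \cite[Lemma 2.1]{CGGH}, and the optimal $s_k$ in Step 2 is $(1+w^k\e^{-2B})^{-1}$.
\end{remark}

\subsection{Critical value for deterministic degrees: Proof of Theorem \ref{thm-crit-d}}
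The first lemma is the usual envelope argument. We state it so that it also covers i.i.d.\ degrees.

\begin{lemma}[Spontaneous magnetization]
\label{lem-mag}
Let $\Theta(h,B)$ and $\partial_B\Theta(h,B)$ be continuous on $[-\beta,\beta]\times\R$, with $\Theta$ convex in $B$. Suppose that $\Theta(\cdot,0)$ is even, that $\partial_B\Theta(0,0)=0$, and that $\partial_B\Theta(h,0)>0$ for $h>0$. Let $M$ be the right derivative at $B=0$ of $\varphi(B)=\max_{|h|\le\beta}\Theta(h,B)$. Then $M=0$ if $0$ is the only maximizer of $\Theta(\cdot,0)$, and $M>0$ otherwise.
\end{lemma}

\begin{proof}
If $h\ge0$ maximizes $\Theta(\cdot,0)$, then $\varphi(B)-\varphi(0)\ge\Theta(h,B)-\Theta(h,0)$, so $M\ge\partial_B\Theta(h,0)$. Hence $M\ge0$, and $M>0$ if there is a nonzero maximizer. If there is none, let $h_B$ maximize $\Theta(\cdot,B)$. By compactness $h_B\to0$ as $B\searrow0$, and the mean value theorem gives
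\[
\varphi(B)-\varphi(0)\le\Theta(h_B,B)-\Theta(h_B,0)=o(B).\qedhere
\]
\end{proof}

It remains to compare $V_k(h,0)$ with $V_k(0,0)$. Put $z=\sinh^2h$. By \eqref{L-forms},
\begin{equation}
\label{ratio}
\log\frac{V_k(h,0)}{V_k(0,0)}=\log\cosh(kh)-\frac k2\log(1+\kappa z).
\end{equation}

\begin{lemma}[Key inequality]
\label{lem-key}
For all integers $k\ge1$ and all $h\ne0$,
\begin{equation}
\log\frac{V_k(h,0)}{V_k(0,0)}<\frac{(k^2-\kappa k)\,z}{2(1+\kappa z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ run over the $k$ roots of $\zeta^k=-1$. Then $2\cosh(kh)=\prod_\zeta(\e^h-\zeta\e^{-h})$, and $|\e^h-\zeta\e^{-h}|^2=|1-\zeta|^2+4z$. Taking squared moduli and dividing by the value at $h=0$, we get
\begin{equation}
\cosh^2(kh)=\prod_\zeta(1+\lambda_\zeta z),\qquad\lambda_\zeta=\frac4{|1-\zeta|^2}.
\end{equation}
The coefficients of $h^2$ on the two sides show that $\sum_\zeta\lambda_\zeta=k^2$. By \eqref{ratio} and $\log x\le x-1$,
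\[
\log\frac{V_k(h,0)}{V_k(0,0)}=\frac12\sum_\zeta\log\frac{1+\lambda_\zeta z}{1+\kappa z}\le\frac12\sum_\zeta\frac{(\lambda_\zeta-\kappa)z}{1+\kappa z}=\frac{(k^2-\kappa k)\,z}{2(1+\kappa z)}.
\]
The inequality is strict because some root has $\operatorname{Re}\zeta\le0$, and hence $\lambda_\zeta\le2<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit-d}]
Lemma \ref{lem-mag} applies to $\Phi$, since $\partial_B\Phi(h,B)=\E[\tanh(B+hD)]$. Note that
\[
\E[D^2]-\kappa\E[D]=\E[D]\,(\nu-\coth\beta).
\]
Suppose that $\nu\tanh\beta\le1$. Averaging Lemma \ref{lem-key} over $k=D$ gives $\Phi(h,0)<\Phi(0,0)$ for all $h\ne0$. Hence $M^{\ad}(\beta)=0$.

Suppose that $\nu\tanh\beta>1$, where $\nu=\infty$ is allowed. By \eqref{ratio} and Fatou's lemma, applied to $h^{-2}\log\cosh(hD)\ge0$,
\begin{equation}
\label{unstable}
\liminf_{h\to0}\frac{\Phi(h,0)-\Phi(0,0)}{h^2}\ge\frac{\E[D^2]-\kappa\E[D]}2>0.
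\end{equation}
So $0$ is not a maximizer, and $M^{\ad}(\beta)>0$.
\end{proof}

\section{Proofs for i.i.d.\ degrees}
\label{sec-D}

\subsection{Partition function for i.i.d.\ degrees: Proof of Theorem \ref{thm-press-D}}
For $\beta=0$, every pressure equals $\log(2\cosh B)$, and \eqref{press-q} follows by letting $\bq$ be $\bp$ conditioned on $[K]$, with $K\to\infty$. Let $\beta>0$. By \eqref{V-bounds} and $\E[\e^{\beta D/2}]<\infty$, the function $\Psi(\cdot,B)$ is bounded and continuous.

\smallskip
\noindent{\bf Step 1: Convergence to \eqref{press-h-D}.}
The constants in \eqref{int} do not depend on the degrees, so we may average it over $D_1,\dots,D_n$. Independence and $1\le\sqrt{\ell_n}\le\sum_i\sqrt{D_i}$ give
\begin{align}
\E[Z_n(\beta,B)]&\ge c\int_\R\e^{n\Psi(h,B)}\,\mu(dh),\\
\E[Z_n(\beta,B)]&\le Cn\,\e^{(n-1)\sup_h\Psi(h,B)}\int_\R\E\big[\sqrt D\,V_D(h,B)\big]\,\mu(dh).
\end{align}
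By \eqref{int} with $n=1$, the last integral is at most $C\,\E[Z_1(\beta,B)]$, which is finite by \eqref{finite}. Now \eqref{laplace} yields $\psi_n^{\aD}(\beta,B)\to\sup_h\Psi(h,B)$. As before, the monotonicity of $V_k$ outside $[-\beta,\beta]$ shows that the supremum is attained in this interval.

\smallskip
\noindent{\bf Step 2: Agreement with \eqref{press-q}.}
For fixed $h$, the Gibbs variational principle reads
\begin{equation}
\label{gibbs}
\Psi(h,B)=\sup_{\bq}\big[\Phi(h,B;\bq)-H(\bq\mid\bp)\big].
\end{equation}
Indeed, the bracket equals $\sum_kq_k\log(p_kV_k/q_k)$, which is at most $\Psi$ by Jensen's inequality. For $q_k$ proportional to $p_kV_k$ on $[K]$ and zero elsewhere, it equals $\log\sum_{k\le K}p_kV_k$, which tends to $\Psi$ as $K\to\infty$. Take the supremum of \eqref{gibbs} over $|h|\le\beta$ and exchange the two suprema. By \eqref{press-h}, this gives \eqref{press-q}.

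\smallskip
\noindent{\bf Step 3: The strict inequality.}
Let $h$ maximize $\Phi(\cdot,B)$. The function $g(k)=\log V_k(h,B)$ is convex in the real variable $k\ge0$, and
\[
\E[g(D)]\ge\Phi(0,B)=g(0)+\tfrac12\E[D]\log\cosh\beta>g(0).
\]
Suppose that $D$ takes two values $0<j<k$. If $g(D)$ were constant, we would have $g(j)=g(k)>g(0)$, which contradicts convexity. So Jensen's inequality is strict, and
\[
\varphi^{\aD}(\beta,B)\ge\log\E[\e^{g(D)}]>\E[g(D)]=\varphi^{\ad}(\beta,B;\bp).
\]
This completes the proof.\qed

\subsection{Critical value for i.i.d.\ degrees: Proof of Theorem \ref{thm-crit-D}}
The quantity
\[
\nu(\bq(\beta))+1=\frac{\E[D^2\cosh(\beta)^{D/2}]}{\E[D\cosh(\beta)^{D/2}]}
\]
is the mean of the size-biased law of $D$, exponentially tilted with parameter $\frac12\log\cosh\beta$. It is therefore nondecreasing in $\beta$. Where finite, it is strictly increasing unless $D$ is constant. So \eqref{bar-beta} has at most one solution. For nonconstant $D$, we also get $\coth\bar\beta_c=\nu(\bq(\bar\beta_c))>\nu$, that is, $\bar\beta_c<\atanh(1/\nu)$.

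It remains to show that $M^{\aD}(\beta)>0$ whenever $\beta>\bar\beta_c$ and $\E[\e^{\beta D/2}]<\infty$. Lemma \ref{lem-mag} applies to $\Psi$ at every $\beta>0$ with finite pressure, since
\[
\partial_B\Psi(h,B)=\frac{\E[V_D(h,B)\tanh(B+hD)]}{\E[V_D(h,B)]}
\]
is continuous by \eqref{V-bounds} and dominated convergence. The law $\bq(\beta)$ has finite mean because $\cosh\beta<\e^\beta$, and $q_k(\beta)$ is proportional to $p_kV_k(0,0)$. By Jensen's inequality,
\[
\Psi(h,0)-\Psi(0,0)=\log\sum_{k\ge1}q_k(\beta)\frac{V_k(h,0)}{V_k(0,0)}\ge\Phi(h,0;\bq(\beta))-\Phi(0,0;\bq(\beta)).
\]
For $\beta>\bar\beta_c$ we have $\nu(\bq(\beta))\tanh\beta>1$. By \eqref{unstable} for the law $\bq(\beta)$, the right-hand side is then positive for small $h\ne0$. So $0$ is not a maximizer of $\Psi(\cdot,0)$, and $M^{\aD}(\beta)>0$.\qed

\begin{example}[Rare large degrees]
\label{ex}
Fix $\beta>0$. For large $k$, let $D=k$ with probability $p_k=3\e^{-\beta(k-1)/2}$, and let $D=1$ otherwise. Since $\cosh\beta<\e^\beta$, we have $k^2p_k\cosh(\beta)^{k/2}\to0$ as $k\to\infty$. Hence
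\[
\nu(\bq(\beta))\to0
\qquad\text{and}\qquad
\E[V_D(0,0)]\to2\sqrt{\cosh\beta}<3\e^{\beta/2}.
\]
On the other hand, $L(\beta)=\beta/2$ gives $\E[V_D(\beta,0)]\ge p_k\e^{\beta k/2}=3\e^{\beta/2}$. So, for $k$ large enough, $0$ does not maximize $\Psi(\cdot,0)$ and $M^{\aD}(\beta)>0$, although $\nu(\bq(\beta))\tanh\beta<1$. For such a $k$, the left-hand side of \eqref{bar-beta} increases continuously to $k-1>1$ as a function of the inverse temperature. Thus $\bar\beta_c$ exists, and
\[
\beta_c^{\aD}\le\beta<\bar\beta_c.
\]
\end{example}

\end{document}
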